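# Universal sequential outlier hypothesis testing up to a bounded remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among $M$ data streams on a finite alphabet, a minority follow an unknown anomalous law $P_A$ and the rest follow an unknown nominal law $P_N$. Diao and Zhou found the optimal first-order exponents of sequential tests for identifying one outlier, under two universality constraints. We sharpen both theorems to expansions with a bounded remainder. If the expected sample size is at most $n$ for all distributions, the optimal error probability is, up to a constant factor,
$$\exp\big(-nD_{\frac{M-2}{M-1}}(P_N\|P_A)+\kappa\sqrt n\big),$$
with an explicit $\kappa>0$. If the error probability is at most $\beta$ for all distributions, we determine the optimal expected sample size up to an additive constant. Neither expansion has a logarithmic correction. We prove matching bounds of the same precision for any number of outliers, known or unknown.

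## 1. Setting and results

### 1.1 The model

Let $\mathcal X$ be an alphabet with $d$ letters, $2\le d<\infty$, and let $M\ge3$. A *tuple* $P=(P_1,\dots,P_M)$ of distributions on $\mathcal X$ is regarded as a point of Euclidean space $\mathbb R^{Md}$. We write $D(Q\|P)=\sum_lD(Q_l\|P_l)$, and $\log(Q/P)$ is taken entrywise. Logarithms are natural.

Under $\mathbb P_P$ the streams are independent and stream $l$ is i.i.d. with law $P_l$. One symbol of each stream is observed per unit time. Let $N_k\in\mathbb R^{Md}$ be the array of letter counts at time $k$. Let $Z_P$ be a centered Gaussian vector with the covariance of $N_1$ under $\mathbb P_P$.

Fix a set $\mathcal T$ of integers in $[0,M/2)$ containing a positive integer. These are the possible numbers of outliers. Thus $\mathcal T=\{T\}$ means exactly $T$ outliers, and $\mathcal T=\{0,\dots,T\}$ means at most $T$. Put $\mathcal S=\{B\subset[M]:|B|\in\mathcal T\}$.

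Let $(B;P_N,P_A)$ be the tuple equal to $P_A$ on $B$ and to $P_N$ off $B$. Let $\mathcal P_B$ be the compact convex set of all such tuples. A pair $(P_N,P_A)$ is *regular* if its members are distinct and have full support. For nonempty $B\in\mathcal S$, let $\Theta_B\subset\mathcal P_B$ be the set of tuples given by regular pairs, and put $\Theta=\bigcup_B\Theta_B$. Since outliers are a strict minority, $\Theta_B\cap\mathcal P_C=\emptyset$ for $C\in\mathcal S\setminus\{B\}$.

A test $(\tau,\delta)$ consists of a stopping time and a decision in $\mathcal S$. It may use independent randomness. Events involving $\delta$ are understood to include $\tau<\infty$. There are two constraints.

**Expected stopping time constraint.** A sequence $(\tau_n,\delta_n)$ is *universal* if:

- **(U1)** $\mathbb E_P\tau_n\le n$ for all $n$ and all $P\in\bigcup_B\mathcal P_B$.
- **(U2)** $\mathbb P_P(\delta_n\ne B)=O(1/n)$ for each $P\in\Theta_B$. If $0\in\mathcal T$, this also holds for $B=\emptyset$ and each $P\in\mathcal P_\emptyset$.

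Some condition like (U2) is needed to exclude constant decisions. The converse proofs in [1] use the stronger assumption of positive error exponents.

**Error probability constraint.** A test is *$\beta$-correct* if $\mathbb P_P(\delta\neq B)\le\beta$ for all $B\in\mathcal S$ and all $P\in\mathcal P_B$. Such a test need not stop when all streams have the same law.

### 1.2 Previous results

The problem is due to Li, Nitinawarat and Veeravalli [2, 3]. The two constraints were formulated for classification by Hsu, Li and Wang [4]. To my knowledge, the sharpest results for the present problem are those of Diao and Zhou [1]:

- For $\mathcal T=\{1\}$ under (U1), the optimal error probability is $\exp(-nD_{\frac{M-2}{M-1}}(P_N\|P_A)+o(n))$, where $D_\alpha$ is Rényi divergence (Theorem 3). Their Theorem 5 gives the exponent for $\mathcal T=\{T\}$.
- For $\mathcal T=\{1\}$, the optimal expected sample size of a $\beta$-correct test is $(1+o(1))\log(1/\beta)/\mathrm{GJS}(P_N,P_A,M-2)$ (Theorem 2). The divergence GJS is recalled below.
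- For an unknown number of outliers, they prove achievability bounds without a converse (Theorems 7 and 10). The bound on the expected stopping time is proved only for sufficiently separated pairs.

They list a converse for an unknown number of outliers, and refinements in the style of [8], as open problems.

Li and Wang [5] determine first-order exponents for general binary composite problems. Later work on outlier testing treats low-complexity tests and continuous alphabets, again at first order [6, 7].

Higher-order results are available when the distributions are known. See Li and Tan [8], Lorden [9], and Dragalin, Tartakovsky and Veeravalli [10]; for multiple testing, see Liu and Song [11]. In particular, [10] shows that equally distant alternatives produce a square-root term involving an expected Gaussian maximum. The same mechanism operates here. Pan, Li and Tan [12] treat a composite problem at second order, but constrain a tail probability of $\tau$ rather than its mean.

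### 1.3 New results

For a regular pair put
$$\Lambda(t)=\log\sum_xP_N(x)^{1-t}P_A(x)^t .$$
Let $h(m,j)$ be the expected sum of the $j$ largest of $m$ independent standard normal variables. For distinct $B,C\in\mathcal S$ with $B\ne\emptyset$, set
$$u=\frac{|B\cap C|}{|C|},\qquad v=\frac{|B\setminus C|}{M-|C|},$$
$$E_{BC}=-|C|\Lambda(u)-(M-|C|)\Lambda(v),$$
$$\kappa_{BC}=h(|C|,|B\cap C|)\sqrt{\Lambda''(u)}+h(M-|C|,|B\setminus C|)\sqrt{\Lambda''(v)} .$$
The terms involving $u$ are omitted if $C=\emptyset$.

These quantities depend on $(B,C)$ only through its *type* $(|B|,|C|,|B\cap C|)$. For $|B|=s\ge1$, let $E_s=\min_{C\ne B}E_{BC}$. Call the minimizing types *dominant*, and let $\kappa_s$ be the largest $\kappa_{BC}$ among them. The worst-case error probability with $s$ outliers is
$$\psi_n(s)=\max_{|B|=s}\mathbb P_{(B;P_N,P_A)}(\delta_n\ne B).$$
The constants in $O(\cdot)$ below may depend on the distributions and on the sequence of tests.

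**Theorem 1.** *Let $s\in\mathcal T$ be positive.*

*(a) Every universal sequence satisfies, at every regular pair,*
$$\log\psi_n(s)\ge-nE_s+\kappa_s\sqrt n-O(1).$$

*(b) For each regular pair, some universal sequence satisfies*
$$\log\psi_n(s)=-nE_s+\kappa_s\sqrt n+O(1)\tag{1}$$
*at that pair. The same sequence has the optimal exponent $E_{s'}$ at all regular pairs and for all positive $s'\in\mathcal T$.*

*(c) Given a type, a single such sequence satisfies (1) at every regular pair for which this is the only dominant type.*

*(d) For $M=5$ and $\mathcal T=\{0,1,2\}$, no universal sequence satisfies (1) for both $s=1$ and $s=2$ at all regular pairs.*

If $\mathcal T=\{1\}$ or $\{0,1\}$, the only dominant type is always $(1,1,0)$. So one universal sequence attains, simultaneously at all regular pairs, the optimal expansion
$$\boxed{\ \log\psi_n(1)=-nD_{\frac{M-2}{M-1}}(P_N\|P_A)+h(M-1,1)\sqrt{n\,\Lambda''\big(\tfrac1{M-1}\big)}+O(1).\ }\tag{2}$$
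In particular, not knowing whether the outlier exists costs at most a constant factor in this error probability. A new test is needed for (2): the test of [1] loses a factor of at least $e^{c\sqrt{n\log n}}$ (Section 6). Theorem 6 describes the second-order trade-off behind part (d).

For the other constraint, let $\mu_BW$ be obtained from a tuple $W$ by averaging its components within $B$ and within $B^c$. Put $G_B(W)=D(W\|\mu_BW)$.

**Theorem 2.** *For $Q\in\Theta_C$, let $G=\min_{B\in\mathcal S\setminus\{C\}}G_B(Q)$ and*
$$\chi=\mathbb E\max_{B\ne C:\,G_B(Q)=G}\big\langle Z_Q,\log(Q/\mu_BQ)\big\rangle .$$
*As $b=\log(1/\beta)\to\infty$, the infimum of $\mathbb E_Q\tau$ over $\beta$-correct tests is*
$$\frac bG+\frac{\chi\sqrt b}{G^{3/2}}+O(1).\tag{3}$$
*For every $\mathcal T$, one family of tests attains (3) simultaneously at all $Q\in\Theta$.*

*If $\mathcal T=\{1\}$ or $\{0,1\}$ and $Q=(\{i\};P_N,P_A)$, put $\bar P=\frac{P_A+(M-2)P_N}{M-1}$. Then*
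$$G=D(P_A\|\bar P)+(M-2)D(P_N\|\bar P)=\mathrm{GJS}(P_N,P_A,M-2),$$
$$\chi=h(M-1,1)\sqrt{\operatorname{Var}_{P_N}\log(P_N/\bar P)}.$$

## 2. Preliminaries

The letter $K$ denotes constants that may change from line to line. They may always depend on $M$ and $d$.

Under $\mathbb P_Q$ put $V_k=N_k-kQ$. Its increments have norm at most $\sqrt{2M}$. Hoeffding's maximal inequality, applied to each coordinate, gives for every tuple $Q$
$$\mathbb P_Q\Big(\max_{k\le m}|V_k|\ge t\Big)\le2Md\,e^{-2t^2/(Mdm)}.\tag{4}$$
Given $n$, let $V^*=\max_{k\le2n}|V_k|$ and $\Omega_n=\{V^*\le n^{2/3}\}$. Put $\varepsilon=1/(2Md)$. From (4),
$$\mathbb E_Q(V^*)^2\le Kn,\qquad\mathbb P_Q(\Omega_n^c)\le2Md\,e^{-n^{1/3}/(Md)},\qquad\mathbb E_Qe^{\varepsilon(V^*)^2/n}\le1+2Md.\tag{5}$$

For tuples $P,Q$ of full support and an event $F\subset\{\tau<\infty\}$ determined at time $\tau$, the likelihood ratio identity reads
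$$\mathbb P_P(F)=\mathbb E_Q\big[e^{-\langle N_\tau,\log(Q/P)\rangle};F\big].\tag{6}$$

Apart from textbook facts, we use one external result.

**Bonis's theorem** [13, Theorem 1]. *Let $\xi_i$ be i.i.d. in $\mathbb R^p$, with mean zero, identity covariance and finite fourth moment. The Wasserstein-2 distance between $n^{-1/2}\sum_{i\le n}\xi_i$ and a standard Gaussian vector is at most $14\,p^{1/4}\|\mathbb E[\xi_1\xi_1^{\mathsf T}|\xi_1|^2]\|_{HS}^{1/2}/\sqrt n$.*

Suppose all entries of $Q$ are at least $1/A$. The walk $V_k$ lives in the subspace where each of the $M$ components sums to zero. On this subspace the covariance of $V_1$ has eigenvalues in $[1/A,1]$. After standardizing, Bonis's theorem gives, for every $A$-Lipschitz function $g$,
$$\big|\mathbb E_Qg(V_n/\sqrt n)-\mathbb Eg(Z_Q)\big|\le K(A)/\sqrt n.\tag{7}$$

Call a pair $(B,C)$ of members of $\mathcal S$ *generic* if they are distinct and nonempty and $M|B\cap C|\ne|B||C|$. Every nonempty $B\in\mathcal S$ belongs to a generic pair: take $C$ disjoint from $B$ and of the same size.

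For $P=(B;P_N,P_A)\in\Theta_B$ and $C\in\mathcal S\setminus\{B\}$, define
$$R_t=P_N^{1-t}P_A^te^{-\Lambda(t)},\qquad\ell=\log(P_A/P_N),\qquad\pi_CP=(C;R_v,R_u).$$
Then $\Lambda''(t)=\operatorname{Var}_{R_t}\ell>0$ and $\Lambda(0)=\Lambda(1)=0$. We also use the elementary identity
$$D(W\|P)=G_B(W)+D(\mu_BW\|P)\qquad(P\in\mathcal P_B).\tag{8}$$

**Lemma 3.**

*(a) $\langle Q',\log(\pi_CP/P)\rangle=E_{BC}>0$ for every $Q'\in\mathcal P_C$.*

*(b) Dominant types are generic. For generic $(B,C)$, the map $\pi_C:\Theta_B\to\Theta_C$ is a bijection with smooth inverse.*

*(c) For generic $(B,C)$, the linear map $\mu_B$ is injective on the span of $\mathcal P_C$ and maps $\Theta_C$ into $\Theta_B$. If $Q\in\Theta_C$ and $B$ minimizes $G_B(Q)$ over $\mathcal S\setminus\{C\}$, then $(B,C)$ is generic.*

*Proof.* (a) Put $u_l=u$ for $l\in C$ and $u_l=v$ otherwise. Then
$$\log\frac{(\pi_CP)_l}{P_l}=(u_l-\mathbf 1_{l\in B})\,\ell-\Lambda(u_l).\tag{9}$$
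The coefficients of $\ell$ sum to zero over $C$ and over $C^c$, which gives the identity. Taking $Q'=\pi_CP\neq P$ gives positivity.

(b) By strict convexity, $E_{BC}\le-M\Lambda(|B|/M)$, with equality exactly when $C=\emptyset$ or $u=v$. These are exactly the nongeneric cases, so minimizers are generic. If $u\ne v$, the unique preimage of $(C;Q_N,Q_A)$ is given by
$$P_N\propto Q_N(Q_A/Q_N)^{-v/(u-v)},\qquad P_A\propto Q_N(Q_A/Q_N)^{(1-v)/(u-v)}.$$

(c) For nonempty $B$, the two block averages of $(C;Q_N,Q_A)$ put weights $|B\cap C|/|B|$ and $|C\setminus B|/(M-|B|)$ on $Q_A$. For $B\neq C$, these weights differ exactly in the generic case. This proves the first claim. By (8),
$$G_B(Q)=G_\emptyset(Q)-D(\mu_BQ\|\mu_\emptyset Q).$$
The last divergence is positive exactly in the generic case, which proves the second claim. ∎

## 3. Two lemmas on stopping times

The first lemma is a first-passage expansion of the kind found in [10]. We need it uniformly in the distributions and with a quadratic perturbation. Convexity gives a short proof that also covers lattice walks.

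**Lemma 4.** *For each $A\ge1$ there are constants $K_A$ and $n_A$, nondecreasing in $A$, with the following property. Suppose that:*

- *$n\ge n_A$, and all entries of $Q$ are at least $1/A$;*
- *$g$ is convex and $A$-Lipschitz, with $|g(0)|\le A$;*
- *$0\le w\le A$ and $|c|\le A\sqrt n$.*

*Put*
$$H_k=\sqrt n\,g(V_k/\sqrt n)+w|V_k|^2/n+c,\qquad\nu=\inf\{k\ge0:k\ge n+H_k\}.$$
*Then $|\nu-n|\le n^{3/4}$ on $\Omega_n$, and*
$$\big|\mathbb E_Q[\nu\wedge2n]-n-\sqrt n\,\mathbb Eg(Z_Q)-c\big|\le K_A.$$

*Proof.* All constants in this proof depend only on $A,M,d$. Write $\tilde g(x)=\sqrt n\,g(x/\sqrt n)$, which is convex and $A$-Lipschitz.

*Step 1: overshoot.* For $k\le2n$ we have $|V_k|\le Kn$. Hence
$$|H_k|\le H^*:=K(\sqrt n+V^*),\qquad|H_k-H_{k-1}|\le K.$$
Let $\nu'=\inf\{k\ge n/2:k\ge n+H_k\}\wedge2n$. Then always
$$|\nu'-n|\le H^*+1.\tag{10}$$
On $\Omega_n$ we have $H^*\le Kn^{2/3}$. So for large $n$, on $\Omega_n$,
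$$\nu=\nu',\qquad|\nu-n|\le n^{3/4},\qquad n+H_\nu\le\nu<n+H_{\nu-1}+1.$$
Off $\Omega_n$, both $\nu\wedge2n$ and $H_{\nu'}$ are $O(n)$. By (5),
$$\mathbb E[\nu\wedge2n]=n+c+\mathbb E\tilde g(V_{\nu'})+O(1).$$
In view of (7), it remains to show that $\mathbb E\tilde g(V_{\nu'})=\mathbb E\tilde g(V_n)+O(1)$.

*Step 2: the drift of $\tilde g(V_k)$.* Let $\Delta(x)=\mathbb E\tilde g(x+V_1)-\tilde g(x)$, which is nonnegative by convexity. By exchangeability of the increments,
$$V_{m+1}=\mathbb E\big[\tfrac{m+1}mV_m\,\big|\,V_{m+1}\big].$$
Jensen's inequality therefore gives, for every $x$ and every $m\ge1$,
$$\begin{aligned}\mathbb E\Delta(x+V_m)&=\mathbb E\tilde g(x+V_{m+1})-\mathbb E\tilde g(x+V_m)\\&\le\mathbb E\tilde g\big(x+\tfrac{m+1}mV_m\big)-\mathbb E\tilde g(x+V_m)\le\frac{A\,\mathbb E|V_m|}{m}\le\frac K{\sqrt m}.\end{aligned}\tag{11}$$

*Step 3: replacing $\nu'$ by $n$.* The process $\tilde g(V_k)-\sum_{j<k}\Delta(V_j)$ is a martingale. Optional stopping and (10) give
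$$|\mathbb E\tilde g(V_{\nu'})-\mathbb E\tilde g(V_n)|\le\sum_{n/2\le k<2n}\mathbb E\big[\Delta(V_k);\,|k-n|\le H^*+1\big].\tag{12}$$

Let $m=\lfloor n/4\rfloor$, and split time into the blocks $(0,m]$, $(m,2m]$ and $(2m,2n]$. Let $V_i^*$ be the largest norm of a partial sum of the increments of $V$ within block $i$. Since $V^*\le3\max_iV_i^*$, we have
$$H^*+1\le\max_iY_i,\qquad Y_i:=K(\sqrt n+3V_i^*)+1,\qquad\mathbb EY_i=O(\sqrt n).$$

For each $i$, choose one of the first two blocks other than block $i$. Its sum has the law of $V_m$ and is part of $V_k$ for every $k\ge n/2$. Condition on all increments outside the chosen block. This fixes $Y_i$, and (11) gives
$$\mathbb E[\Delta(V_k);\,|k-n|\le Y_i]\le Km^{-1/2}\,\mathbb P(|k-n|\le Y_i).$$
Summing over $k$ and $i$ bounds (12) by $Km^{-1/2}\sum_i\mathbb E(2Y_i+1)=O(1)$. ∎

The second lemma says that a reliable test cannot beat the corresponding first-passage time by more than a constant.

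**Lemma 5.** *Fix $Q\in\Theta_C$ and tuples $P^1,\dots,P^r\ne Q$ of full support. Put $L^i_k=\langle N_k,\log(Q/P^i)\rangle$. For $\lambda_1,\dots,\lambda_r\ge0$, let*
$$\nu=\inf\{k\ge0:L_k^i\ge\lambda_i\text{ for all }i\}.$$
*If a test satisfies $\mathbb P_{P^i}(\delta=C)\le e^{-\lambda_i}$ for all $i$, then*
$$\mathbb E_Q\nu\le\mathbb E_Q\tau+K\Big(1+\mathbb P_Q(\delta\ne C)\max_i\lambda_i\Big),$$
*where $K$ depends only on $Q,P^1,\dots,P^r$.*

*Proof.* We may assume $\mathbb E_Q\tau<\infty$. Under $\mathbb P_Q$ the walks $L^i$ have bounded increments and positive drifts. By Hoeffding's inequality, the expected time until all of them are simultaneously at least $y\ge0$ is at most
$$\sum_{k\ge0}\mathbb P_Q\big(\min_iL_k^i<y\big)\le K(1+y).$$
Continue sampling after $\tau$ and apply this bound to the new increments. By the strong Markov property,
$$\mathbb E_Q\nu\le\mathbb E_Q\tau+K\Big(1+\sum_i\mathbb E_Q(\lambda_i-L_\tau^i)^+\Big).$$
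Using $x^+\le e^x$ and (6),
$$\mathbb E_Q[(\lambda_i-L^i_\tau)^+;\delta=C]\le e^{\lambda_i}\mathbb P_{P^i}(\delta=C)\le1,$$
$$\mathbb E_Q[(\lambda_i-L^i_\tau)^+;\delta\ne C]\le\lambda_i\mathbb P_Q(\delta\ne C)+\mathbb E_Qe^{-L^i_\tau}\le\lambda_i\mathbb P_Q(\delta\ne C)+1.$$
The lemma follows. ∎

## 4. The expected stopping time constraint

### 4.1 The second-order trade-off

Let $(B,C)$ be generic and $Q\in\Theta_C$. By Lemma 3(b), there is a unique $P^B(Q)\in\Theta_B$ with $\pi_CP^B(Q)=Q$. Write
$$f_B(Q)=\log\frac Q{P^B(Q)},\qquad D_B(Q)=D(Q\|P^B(Q)),\qquad e_n(B,Q)=\mathbb P_{P^B(Q)}(\delta_n=C).$$

A *target* specifies which of these error probabilities are to be controlled at second order, and with what coefficients. It consists of:

- a relatively open set $\mathcal O\subset\Theta$;
- for each $Q\in\mathcal O\cap\Theta_C$, a nonempty family $I(Q)$ of sets $B$ with $(B,C)$ generic, locally constant in $Q$;
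- real numbers $\kappa_B(Q)$ for $B\in I(Q)$, locally Lipschitz in $Q$.

Put $\bar f_B=f_B/D_B$ and $\bar\kappa_B=\kappa_B/D_B$. Define
$$g_Q(z)=\max_{B\in I(Q)}\big\{-\langle\bar f_B(Q),z\rangle-\bar\kappa_B(Q)\big\},\qquad\gamma(Q)=\mathbb Eg_Q(Z_Q).$$

**Theorem 6.** *Fix a target.*

*(i) Every universal sequence satisfies, for each $Q\in\mathcal O$,*
$$\max_{B\in I(Q)}\frac{\log e_n(B,Q)+nD_B(Q)-\kappa_B(Q)\sqrt n}{D_B(Q)}\ge\gamma(Q)\sqrt n-O(1).$$

*(ii) If $\gamma\le0$ on $\mathcal O$, some universal sequence satisfies*
$$\log e_n(B,Q)\le-nD_B(Q)+\kappa_B(Q)\sqrt n+O(1)\qquad(Q\in\mathcal O,\ B\in I(Q)).\tag{13}$$
*It also satisfies, for all nonempty $B\in\mathcal S$, all $P\in\Theta_B$ and all $C\neq B$,*
$$\log\mathbb P_P(\delta_n=C)\le-nE_{BC}+O(n^{3/4}).\tag{14}$$

Thus (13) is achievable if and only if $\gamma\le0$ on $\mathcal O$.

### 4.2 Proof of Theorem 6(i)

Fix $Q$ and omit it from the notation. For $0\le y\le\sqrt n$, put
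$$\lambda_B=(n-\gamma\sqrt n+y)D_B-\kappa_B\sqrt n.$$
For large $n$ we have $0\le\lambda_B\le2nD_B$. Suppose that $e_n(B,Q)\le e^{-\lambda_B}$ for every $B\in I(Q)$.

Since $\langle N_k,f_B\rangle=kD_B+\langle V_k,f_B\rangle$, the time $\nu$ of Lemma 5 is the time of Lemma 4 with $g=g_Q$, $w=0$ and $c=y-\gamma\sqrt n$. The two lemmas, together with (U1) and (U2), give
$$n+y-K\le\mathbb E_Q\nu\le n+K,$$
where $K$ does not depend on $y$ or $n$. This is impossible for $y=2K+1$. With this $y$, for all large $n$, some $B\in I(Q)$ therefore has $\log e_n(B,Q)>-\lambda_B$. This is the assertion. ∎

### 4.3 Proof of Theorem 6(ii)

The test imposes one likelihood ratio condition for each error probability to be controlled. Each condition is relaxed by a small quadratic term. This term costs only a constant factor in the error probability. It also makes the whole continuum of conditions nearly as easy to meet as the finitely many conditions belonging to the true tuple.

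**Constants.** For nonempty $C\in\mathcal S$ and $Q\in\mathcal P_C$, let
$$\rho_C(Q)=\operatorname{dist}(Q,\mathcal P_C\setminus\mathcal O),\qquad\mathcal O_{C,r}=\{Q\in\mathcal P_C:\rho_C(Q)\ge r\}.$$
The sets $\mathcal O_{C,r}$ are compact, and they increase to $\mathcal O\cap\Theta_C$ as $r\downarrow0$.

Because $I$ is locally constant, each set $\{Q\in\mathcal O_{C,\rho/2}:B\in I(Q)\}$ is compact. Choose a nonincreasing function $A(\rho)\ge1$ such that on each of these sets:

- all entries of $Q$ are at least $1/A(\rho)$, and $D_B\le A(\rho)$;
- $\bar f_B$ and $\bar\kappa_B$ are bounded by $A(\rho)$ and are $A(\rho)$-Lipschitz.

Using the constants of Lemma 4, define the nonincreasing functions
$$w(\rho)=4A(\rho)^3/\varepsilon+1,\qquad F(\rho)=w(\rho)+K_{w(\rho)}+1.$$
For $Q\in\mathcal O\cap\Theta_C$, put $a(Q)=F(2\rho_C(Q)/3)$.

**The test $\Phi_{n,r}$.** At an integer time $k\in[n-n^{3/4},2n]$, call a nonempty $C\in\mathcal S$ *acceptable* if
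$$\operatorname{dist}(N_k/k,\mathcal P_C)\le n^{-1/4}\tag{15}$$
and if, for all $Q\in\mathcal O_{C,r}$ and all $B\in I(Q)$,
$$\langle N_k,f_B(Q)\rangle+\frac\varepsilon n|N_k-kQ|^2\ge(n-a(Q))D_B(Q)-\kappa_B(Q)\sqrt n.\tag{16}$$
The test proceeds as follows.

1. Stop at the first time some set is acceptable, and choose such a set.
2. If this has not happened by time $2n$, stop at time $n^2$. Choose a nonempty $C\in\mathcal S$ minimizing $\operatorname{dist}(N_\tau/\tau,\mathcal P_C)$.
3. In either case, if $0\in\mathcal T$ and $\operatorname{dist}(N_\tau/\tau,\mathcal P_\emptyset)\le n^{-1/4}$, replace the decision by $\emptyset$.

The rarely used long second phase is a standard device; compare [5].

**Expected sample size.** We claim that $\Phi_{n,r}$ satisfies the bound in (U1) for all $n\ge n_0(r)$.

Let the true tuple be $Q^0\in\mathcal P_C$. We may take $C$ nonempty, because $\mathcal P_\emptyset\subset\mathcal P_C$. Put $\rho_0=\rho_C(Q^0)$ and $V_k=N_k-kQ^0$. Every lower bound on $n$ required below is independent of $Q^0$.

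For large $n$, condition (15) holds on $\Omega_n$ throughout the window $[n-n^{3/4},2n]$. By Lemma 3(a), $\langle Q^0,f_B(Q)\rangle=D_B(Q)$ for *every* $Q\in\Theta_C$. Hence (16) is equivalent to
$$k\ge n-a(Q)-\langle\bar f_B(Q),V_k\rangle-\bar\kappa_B(Q)\sqrt n-\frac{\varepsilon\,|V_k+k(Q^0-Q)|^2}{nD_B(Q)}.\tag{17}$$
Write $t=|Q-Q^0|$. Since $k\ge n/2$,
$$|V_k+k(Q^0-Q)|^2\ge n^2t^2/8-|V_k|^2.\tag{18}$$

*Distant tuples.* Suppose $Q\in\mathcal O_{C,r}$ and $t\ge r/4$. On $\Omega_n$ and for large $n$, the fraction in (17) is at least $c_rn$, where $c_r>0$ depends only on $r$ and the target. The two terms before it are $O_r(n^{2/3})$, and $a(Q)\ge0$. So (17) holds throughout the window once $n$ is large in terms of $r$.

If $\rho_0<r/2$, every $Q\in\mathcal O_{C,r}$ is distant. Then $\tau=\lceil n-n^{3/4}\rceil\le n-1$ on $\Omega_n$.

*Nearby tuples.* Suppose $\rho_0\ge r/2$ and $t<r/4\le\rho_0/2$. The segment from $Q^0$ to $Q$ lies in $\mathcal O_{C,\rho_0/2}$, so $I(Q)=I(Q^0)$. Also $\rho_C(Q)\le3\rho_0/2$, so $a(Q)\ge F(\rho_0)$.

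Write $A=A(\rho_0)$ and $w=w(\rho_0)$. By the Lipschitz bounds and (18), the right side of (17) is at most
$$n-F(\rho_0)+\sqrt n\,g_{Q^0}(V_k/\sqrt n)+At(|V_k|+\sqrt n)-\frac{\varepsilon nt^2}{8A}+\frac{\varepsilon|V_k|^2}{An}.$$
Maximizing over $t$ gives
$$At(|V_k|+\sqrt n)-\frac{\varepsilon nt^2}{8A}\le\frac{2A^3(|V_k|+\sqrt n)^2}{\varepsilon n}\le\frac{4A^3}\varepsilon\Big(\frac{|V_k|^2}n+1\Big).$$
Consequently, all the nearby conditions hold whenever
$$k\ge n+\sqrt n\,g_{Q^0}(V_k/\sqrt n)+w|V_k|^2/n-K_w-1.$$

Let $\nu$ be the first $k\ge0$ satisfying this inequality. Apply Lemma 4 with $w$ in the role of $A$. Since $w\le w(r/2)$, its hypotheses hold once $n$ is large in terms of $r$. On $\Omega_n$ the time $\nu$ lies in the window, so $C$ is acceptable at time $\nu$ and $\tau\le\nu$. Moreover,
$$\mathbb E_{Q^0}[\nu\wedge2n]\le n+\gamma(Q^0)\sqrt n-1\le n-1.$$

For every value of $\rho_0$, we conclude from (5) that
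$$\mathbb E_{Q^0}\tau\le n-1+n^2\,\mathbb P_{Q^0}(\Omega_n^c)\le n.$$
This proves the claim.

Now choose $r_n\to0$ so slowly that $n\ge n_0(r_n)$ for all large $n$, and use $\Phi_{n,r_n}$. For the finitely many remaining $n$, use any test with $\tau=n$. Then (U1) holds. The function $a$ does not depend on $r_n$.

**Error probabilities.** Fix $P\in\Theta_B$. It has positive distance from every $\mathcal P_C$ with $C\ne B$. For large $n$, a wrong decision at time $n^2$ therefore forces $|N_{n^2}/n^2-P|$ to exceed a positive constant. By (4), this has probability $O(e^{-c_Pn^2})$ for some $c_P>0$, which is negligible below.

Let $Q\in\mathcal O\cap\Theta_C$ and $B\in I(Q)$. For large $n$ we have $Q\in\mathcal O_{C,r_n}$, so (16) holds at time $\tau$ on the event $\{\delta=C,\tau\le2n\}$. Apply (6), and then (5) under $\mathbb P_Q$:
$$\mathbb P_{P^B(Q)}(\delta=C,\tau\le2n)\le(1+2Md)\exp\big(-(n-a(Q))D_B(Q)+\kappa_B(Q)\sqrt n\big).$$
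This proves (13).

Next let $P\in\Theta_B$ and $C\neq B$, and put $f=\log(\pi_CP/P)$. On $\{\delta=C,\tau\le2n\}$, condition (15) holds at time $\tau$, including when $C=\emptyset$. Lemma 3(a) gives
$$\langle N_\tau,f\rangle\ge\tau\big(E_{BC}-n^{-1/4}|f|\big)\ge nE_{BC}-O(n^{3/4}).$$
Now (6) proves (14).

Finally, suppose $0\in\mathcal T$ and $P\in\mathcal P_\emptyset$. A false alarm requires $|N_\tau-\tau P|>\tau n^{-1/4}$. By (4), its probability is at most $Ke^{-\sqrt n/K}$, uniformly in $P$. Together with (14), this gives (U2). ∎

### 4.4 Proof of Theorem 1

Fix a generic type $\omega$, and let $Q\in\Theta_C$, where $|C|$ is the second entry of $\omega$. Let $I_\omega(Q)$ be the family of all $B$ such that $(B,C)$ has type $\omega$.

The tuples $P^B(Q)$ with $B\in I_\omega(Q)$ all come from the same regular pair, which depends smoothly on $Q$. At this pair, $D_B(Q)=E_{BC}$. Set $\kappa_B(Q)=\kappa_{BC}$, which is a smooth function of $Q$.

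By (9), there are independent standard normal variables $\zeta_l$, one for each stream, such that
$$-\langle f_B(Q),Z_Q\rangle=\sum_{l\in B}\sqrt{\Lambda''(u_l)}\,\zeta_l-\sum_{l=1}^Mu_l\sqrt{\Lambda''(u_l)}\,\zeta_l.\tag{19}$$
The second sum is centered and does not depend on $B\in I_\omega(Q)$. The first is maximized by selecting the $|B\cap C|$ largest $\zeta_l$ in $C$ and the $|B\setminus C|$ largest in $C^c$. The expected maximum of (19) is therefore $\kappa_{BC}$. Thus this target has $\gamma\equiv0$.

**(a)** Choose a dominant type with $\kappa_{BC}=\kappa_s$. It is generic by Lemma 3(b). Apply Theorem 6(i) at $Q=\pi_C(B;P_N,P_A)$, and note that $\psi_n(s)\ge e_n(B',Q)$ for all $B'\in I_\omega(Q)$.

**(b)** For the given regular pair, consider the finitely many points $\pi_C(B;P_N,P_A)$ with $|B|=s$ and $(B,C)$ dominant. For fixed $C$, different types have different $u$ and so give different points. Choose disjoint neighborhoods of these points, and on each use the target of the corresponding type.

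Theorem 6(ii) applies. Use (13) for the dominant $C$ and (14) for the others, and sum over $C$. This gives the upper bound in (1). The statement about exponents follows from (14) and (a).

**(c)** We may assume that the given type $\omega$ is generic, since otherwise it is never dominant. Use $I_\omega$ on the union of all $\Theta_C$ with $|C|$ equal to the second entry of $\omega$, and argue as in (b).

For $\mathcal T=\{1\}$ or $\{0,1\}$, the only generic type is $(1,1,0)$. It has $u=0$, $v=1/(M-1)$ and
$$E_1=-(M-1)\Lambda\big(\tfrac1{M-1}\big)=D_{\frac{M-2}{M-1}}(P_N\|P_A).$$
This gives (2).

**(d)** For $s=1$, the possible values of $E_{BC}$ are $-j\Lambda(1/j)$ with $j=2,3,4,5$. By strict convexity, $j=2$ gives the unique minimum. So $\omega=(1,2,1)$ is always the only dominant type.

For $s=2$, fix $P_N$ and let $P_A\to P_N$. Then $\Lambda''(t)/\Lambda''(0)\to1$ uniformly on $[0,1]$, so $-\Lambda(t)\sim\frac12\Lambda''(0)\,t(1-t)$ for $0<t<1$. The limits of $2E_{BC}/\Lambda''(0)$ are:

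| Type | $(2,0,0)$ | $(2,1,0)$ | $(2,1,1)$ | $(2,2,1)$ | $(2,2,0)$ |
|---|---|---|---|---|---|
| Limit | $6/5$ | $1$ | $3/4$ | $7/6$ | $2/3$ |

Fix a pair for which $\omega'=(2,2,0)$ is the only dominant type, and let $Q\in\Theta_C$ be a corresponding projection. Combine the two targets, taking $I(Q)=I_\omega(Q)\cup I_{\omega'}(Q)$. Then $\gamma(Q)=\mathbb E\max(Y,Y')$, where $Y$ and $Y'$ are the centered variables $g_Q(Z_Q)$ of the two separate targets.

By (19), $Y$ depends only on the streams in $C$, and $Y'$ only on those in $C^c$. They are independent and nonconstant, so $\gamma(Q)>0$. By Theorem 6(i), expansion (1) must fail either for $s=2$ at the chosen pair, or for $s=1$ at the pair associated with $Q$ and $\omega$. ∎

## 5. The error probability constraint: proof of Theorem 2

For $Q\in\Theta_C$ and $B\neq C$, put $\phi_B=\log(Q/\mu_BQ)$. Let $I$ be the family of $B\ne C$ with $G_B(Q)=G$. Set
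$$n=\lceil b/G\rceil,\qquad g(z)=G^{-1}\max_{B\in I}\langle-\phi_B,z\rangle .$$
By the symmetry of $Z_Q$, we have $\mathbb Eg(Z_Q)=\chi/G$. Assume $b\ge1$.

**Lower bound.** Apply Lemma 5 to the tuples $\mu_BQ\in\Theta_B$ for $B\in I$, with all thresholds equal to $b$. Since $\beta b\le1$, every $\beta$-correct test has $\mathbb E_Q\tau\ge\mathbb E_Q\nu-K$. Lemma 4, with $w=0$ and $c=b/G-n$, gives the lower bound (3).

**The test.** Let $m=\lceil\sqrt b\rceil$. For nonempty $C\in\mathcal S$, let $\Gamma_C$ be the set of tuples in $\mathcal P_C$ whose entries are multiples of $1/m$. With $W=N_k/k$, define
$$J_k(Q',B)=k\big[G_B(W)-D(W\|Q')-|W-Q'|^2\big].$$
Stop at the first $k\ge1$ for which there are a nonempty $C\in\mathcal S$ and $Q'\in\Gamma_C$ with
$$J_k(Q',B)\ge b+c_{BC}\qquad\text{for all }B\in\mathcal S\setminus\{C\},\tag{20}$$
and declare such a $C$. Here $c_{BC}=c_*$ for generic pairs, and $c_{BC}=c_*+2d\log(m+1)$ otherwise. The constant $c_*\ge0$ will depend only on $M$ and $d$.

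**Correctness.** Let $P\in\mathcal P_B$, let $C\ne B$ be nonempty, and let $Q'\in\Gamma_C$. Pinsker's inequality implies $D(p\|q)\ge|p-q|^2$, because $|x|^2\le\frac12\|x\|_1^2$ when the entries of $x$ sum to zero. Also, $\mu_B$ is a Euclidean contraction. Hence
$$D(\mu_BW\|P)\ge|\mu_BW-P|^2\ge\tfrac12|\mu_BQ'-P|^2-|W-Q'|^2 .$$
By (8), the log-likelihood ratio of $Q'$ to $P$ at time $k$ satisfies, $\mathbb P_P$-almost surely,
$$k\big[D(W\|P)-D(W\|Q')\big]\ge J_k(Q',B)+\tfrac k2|\mu_BQ'-P|^2 .$$

Since $G_B\le M\log M$, the inequality $J_k(Q',B)\ge b$ forces $k\ge b/(M\log M)$. The likelihood ratio is a nonnegative supermartingale under $\mathbb P_P$, so Ville's maximal inequality yields
$$\mathbb P_P(\delta=C)\le\beta e^{-c_{BC}}\sum_{Q'\in\Gamma_C}\exp\Big(-\frac{b\,|\mu_BQ'-P|^2}{2M\log M}\Big).\tag{21}$$

For a generic pair, Lemma 3(c) shows that the points $\sqrt b\,\mu_BQ'$, for $Q'\in\Gamma_C$, are pairwise separated by a positive distance depending only on $M$ and $d$. A ball of radius $j\ge1$ thus contains at most $Kj^{Md}$ of them. The sum in (21) is therefore bounded uniformly in $b$ and $P$.

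For a nongeneric pair, the sum is at most $|\Gamma_C|\le(m+1)^{2d}$. In both cases (21) is at most $K\beta e^{-c_*}$. Summing over $C$ shows that the test is $\beta$-correct for a sufficiently large constant $c_*$.

**Expected sample size.** Let $Q\in\Theta_C$ be the true tuple. Constants may now depend on $Q$. Choose $Q'\in\Gamma_C$ with $|Q'-Q|\le\sqrt{Md}/m$. For large $b$ the entries of $Q'$ are bounded away from zero. The bound of relative entropy by the chi-squared divergence then gives $D(W\|Q')\le K|W-Q'|^2$.

By (8) and the joint convexity of relative entropy,
$$G_B(W)=\langle W,\phi_B\rangle+D(W\|Q)-D(\mu_BW\|\mu_BQ)\ge\langle W,\phi_B\rangle .$$
Therefore
$$J_k(Q',B)\ge kG_B(Q)+\langle V_k,\phi_B\rangle-K\big(|V_k|^2/k+k/b\big).\tag{22}$$

For $n/2\le k\le2n$, the subtracted term is at most $K'(|V_k|^2/n+1)$. Let $\nu$ be the time in Lemma 4 with the function $g$ above, $w=K'/G$ and $c=(K'+c_*)/G$. On $\Omega_n$, for large $b$, condition (20) holds at time $\nu$:

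- If $B\in I$, then $c_{BC}=c_*$ by Lemma 3(c). The condition follows from (22), the definition of $\nu$, and $nG\ge b$.
- If $B\notin I$, then $J_\nu(Q',B)\ge nG_B(Q)-O(n^{3/4})$. This exceeds $b+O(\log b)$ because $G_B(Q)>G$.

So $\tau\le\nu\le2n$ on $\Omega_n$.

There is also a constant $\eta>0$ such that, for large $b$, the conditions $k\ge2n$ and $|V_k|\le\eta k$ make the right side of (22) at least $\frac34kG\ge\frac32b$ for all $B\ne C$. Then (20) holds at time $k$. By (4), $\mathbb P_Q(\tau>k)\le Ke^{-k/K}$ for $k\ge2n$. Hence, by Lemma 4,
$$\mathbb E_Q\tau\le\mathbb E_Q[\nu\wedge2n]+2n\,\mathbb P_Q(\Omega_n^c)+\sum_{k\ge2n}\mathbb P_Q(\tau>k)=\frac bG+\frac{\chi\sqrt b}{G^{3/2}}+O(1).$$

**One outlier.** Let $\mathcal T=\{1\}$ or $\{0,1\}$, and $C=\{i\}$. By Lemma 3(c) and symmetry, $I=\{\{j\}:j\ne i\}$. The tuple $\mu_{\{j\}}Q$ equals $P_N$ in stream $j$ and $\bar P$ elsewhere, which gives the formula for $G$. Furthermore,
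$$\langle Z_Q,\phi_{\{j\}}\rangle=\sum_{l=1}^M\langle(Z_Q)_l,\log(Q_l/\bar P)\rangle-\langle(Z_Q)_j,\log(P_N/\bar P)\rangle .$$
The sum is centered and does not depend on $j$. The last terms, for $j\ne i$, are i.i.d. centered normal variables with variance $\operatorname{Var}_{P_N}\log(P_N/\bar P)$. This gives the formula for $\chi$. ∎

## 6. Comparison and scope

**The test of [1] does not attain (2).** For $\mathcal T=\{1\}$, that test stops at the first $k\ge n-1$ with
$$\min_jG_{\{j\}}(N_k/k)\le(M+1)d\,\log(k+1)/k,$$
and declares the minimizer.

Let $P\in\Theta_{\{i\}}$ and $Q=\pi_{\{j\}}P$, where $j\ne i$. Put $t=c\sqrt{(\log n)/n}$. Choose an empirical tuple $W$ of length $n-1$ within $O(1/n)$ of $(1-t)Q+tP$. Then $G_{\{j\}}(W)\le D(W\|Q)=O(t^2)$, while the other scores stay bounded away from zero. So for small $c>0$ and large $n$, the test stops on $W$ and wrongly declares $j$.

By convexity, $D(W\|P)\le(1-t)E_1+O(1/n)$. By the method of types, $W$ has probability at least $n^{-Md}e^{-(n-1)D(W\|P)}$. Hence that test has
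$$\log\psi_n(1)\ge-nE_1+c'\sqrt{n\log n}$$
for some $c'>0$ and all large $n$.

**False alarms.** When $0\in\mathcal T$, the tests of Theorem 1 have false alarm probability at most $Ke^{-\sqrt n/K}$. A positive false alarm exponent $\lambda$ at a full-support $P\in\mathcal P_\emptyset$ is incompatible with universality. Indeed, Lemma 5 and Wald's identity would give $\lambda\le D(Q\|P)$ for every $Q\in\Theta$, and $Q$ can be arbitrarily close to $P$. Theorems 7 and 10 of [1] obtain a positive false alarm exponent by restricting their guarantees to separated pairs. The optimal trade-off in that different formulation is not addressed here.

**Constants.** The bounded remainders depend on the distributions and have not been optimized. The constraints (U1) and $\beta$-correctness hold uniformly, including for coinciding distributions and distributions without full support.
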